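\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqlaw}{\stackrel{d}{=}}

\title{Critical Mandelbrot cascades via fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiplicative cascades, critical temperature, modulus of
continuity, fractional moments}
\subjclass[2020]{Primary 60G57; Secondary 60J80, 60G18}

\begin{document}

\begin{abstract}
Barral, Kupiainen, Nikula, Saksman and Webb proved that the critical
Mandelbrot cascade measure gives its heaviest dyadic interval of level $n$
the mass $n^{-1/2+o(1)}$, in probability. They deduced that the measure has
no atoms and found its logarithmic modulus of continuity. We give a short,
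self-contained proof of these results, in a slightly sharper form and under
weaker assumptions. It starts from the scaling relation of the measure and
applies the identity $\max(a,b)^p+\min(a,b)^p=a^p+b^p$ with $1-p$ of order
$n^{-1/2}$. No tail asymptotics, martingale limit theorems or random walk
estimates are used.
\end{abstract}

\maketitle

\section{Introduction}

Multiplicative cascades go back to Mandelbrot's work on turbulence
\cite{Man}. Above the critical temperature they are limits of positive
martingales, and their basic theory is due to Kahane and Peyri\`ere
\cite{KP}. At the critical temperature the martingale tends to zero. A
nontrivial measure is recovered after the renormalization found by
A\"id\'ekon and Shi \cite{AS}, as Barral, Rhodes and Vargas observed
\cite{BRV}. Its total mass has infinite mean, so the usual proof of
continuity, by moments of order larger than one, is not available.

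Continuity was established by Barral, Kupiainen, Nikula, Saksman and Webb
\cite{BKNSW}, who showed that the largest mass of a dyadic interval of level
$n$ decays like $n^{-1/2+o(1)}$. Their argument conditions on the first $n$
levels and combines three substantial results: Buraczewski's asymptotics for
the tail of the total mass \cite{Bu}, the theorem of A\"id\'ekon and Shi,
and Madaule's limit theorem at low temperature \cite{Ma}. For the modulus of
continuity they also need a moment bound of Hu and Shi \cite{HS}.

Some of these inputs now have other proofs. Boutaud and Maillard \cite{BM}
shortened the proof of the A\"id\'ekon--Shi theorem, still working with a
spinal decomposition and conditioned random walks. The tail was revisited in
\cite{Ma2,BIM}. For critical Gaussian chaos, absence of atoms was proved in
\cite{DRSV}, and the modulus of continuity was bounded in \cite{BKNSW2} by
the method of \cite{BKNSW}. The recent work \cite{Wong} on power variations
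also relies on the tail and on moment bounds for the renormalized measures.
We know of no earlier proof of the two-sided estimate that avoids inputs of
this kind.

In this paper we derive it directly from the scaling relation. Cut $[0,1]$
in two and take the heaviest interval of a given level in each half. The
$p$-th powers of the larger and of the smaller of these two masses add up to
a quantity whose mean is given by scaling. This yields an exact recursion
for $p$-th moments. For $p=1-\eps$ the recursion has a growth factor
$1+O(\eps^2)$ and an initial value of order $1/\eps$. Summing it over $n$
levels with $\eps$ of order $n^{-1/2}$ produces the exponent $1/2$, both in
the upper and in the lower bound.

Two classical ideas lie behind the proof. The comparison of $(a+b)^p$ with
$a^p+b^p$ as $p\uparrow1$ is the one by which the critical martingale is
shown to degenerate in \cite{KP}. The comparison of two independent maxima
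through their one-step recursion is the tightness argument of Dekking and
Host \cite{DH}. What appears to be new is their combination, with an
exponent that depends on the level.

\section{Definitions and Results}\label{se:results}

Let $\Sigma_n=\{0,1\}^n$, where $\Sigma_0$ consists of the empty word. The
words $\sigma\in\Sigma_n$ code the half-open dyadic intervals $I_\sigma$ of
length $2^{-n}$. We add the point $1$ to the last of them, so that they
partition $[0,1]$. Let $\xi$ be a real random variable with
\begin{equation}\label{eq:xi}
\E e^{\xi}=\tfrac12,\qquad \E\,\xi e^{\xi}=0,\qquad \E\,\xi^2e^{\xi}<\infty .
\end{equation}
The last condition is implied by the standing assumption of \cite{BKNSW},
which is that $\E e^{(1+h)\xi}<\infty$ for some $h>0$. Attach independent
copies $\xi_\sigma$ of $\xi$ to the nonempty words, and put
$X_\sigma=\xi_{\sigma_1}+\xi_{\sigma_1\sigma_2}+\dots+
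\xi_{\sigma_1\cdots\sigma_n}$ for $\sigma\in\Sigma_n$.

By a \emph{critical cascade measure} we mean a random Borel measure $\mu$ on
$[0,1]$ whose total mass $Y$ satisfies $0<Y<\infty$ almost surely, and which
obeys the scaling relation
\begin{equation}\label{eq:scaling}
\big(\mu(I_\sigma)\big)_{\sigma\in\Sigma_n}\eqlaw
\big(e^{X_\sigma}Y^{(\sigma)}\big)_{\sigma\in\Sigma_n},\qquad n\ge1 .
\end{equation}
Here the $Y^{(\sigma)}$, $\sigma\in\Sigma_n$, are independent copies of $Y$,
independent of the $\xi_\tau$.

The measure $\mu_1$ of \cite{BKNSW} is the weak limit in probability of the
measures that spread the mass $n^{1/2}e^{X_\sigma}$ uniformly over
$I_\sigma$, $\sigma\in\Sigma_n$. Relation \eqref{eq:scaling} is the
description of its law given in \cite{BRV} and \cite[Section~2]{BKNSW}. Our
results hold for every critical cascade measure, however it was constructed.
In particular, the factor $n^{1/2}$ in the construction of $\mu_1$ plays no
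role in the proofs.

Set
\[
M_n=\max_{\sigma\in\Sigma_n}\mu(I_\sigma),\qquad n\ge0 .
\]
The main result says that $M_n$ is exactly of order $n^{-1/2}$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:xi} and let $\mu$ be a critical cascade measure. For every
$q\in(0,1)$ there is $C_q<\infty$ such that
\begin{equation}\label{eq:upper}
\E M_n^q\le C_q\,n^{-q/2}\qquad\text{for all } n\ge1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:lower}
\lim_{t\downarrow0}\ \limsup_{n\to\infty}\ \Prob\big(\sqrt n\,M_n\le t\big)=0 .
\end{equation}
Consequently $n^\gamma M_n\to0$ in probability if $\gamma<1/2$, and
$n^\gamma M_n\to\infty$ in probability if $\gamma>1/2$.
\end{theorem}

The last sentence is \cite[Theorem~1]{BKNSW}. Every atom has mass at most
$M_n$ for all $n$, so we recover \cite[Corollary~2]{BKNSW}.

\begin{corollary}\label{co:atoms}
With probability one, $\mu$ is non-atomic.
\end{corollary}

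For an interval $I\subset[0,1]$ of positive length, write
$L(I)=\log(1+1/|I|)$.

\begin{theorem}\label{th:modulus}
Under the assumptions of Theorem~\ref{th:main}, for every $\kappa>1$ there
is an almost surely finite $C(\omega)$ such that, for all such intervals,
\begin{equation}\label{eq:modulus}
\mu(I)\le C(\omega)\,L(I)^{-1/2}\big(\log(2+L(I))\big)^{\kappa}.
\end{equation}
The supremum $\sup_I\mu(I)L(I)^{\gamma}$ is almost surely finite if
$\gamma<1/2$, and almost surely infinite if $\gamma>1/2$.
\end{theorem}

This contains \cite[Theorem~3]{BKNSW}, where it is assumed in addition that
$\E e^{-h\xi}<\infty$ for some $h>0$. The other topics of that paper, such
as the subcritical modulus of continuity and the KPZ formula, are not
treated here.

Theorem~\ref{th:main} is proved in Section~\ref{se:main} and
Theorem~\ref{th:modulus} in Section~\ref{se:modulus}. Neither proof quotes a
result on cascades or branching random walks.

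\section{Proof of Theorem \ref{th:main}}\label{se:main}

The letters $c$ and $C$ denote positive finite constants that depend only on
the laws of $\xi$ and $Y$. They may change from line to line. Throughout,
$p=1-\eps\in(0,1)$. By \eqref{eq:xi},
\[
\delta_p:=2\,\E e^{p\xi}-1=2\,\E\big[e^{\xi}(e^{-\eps\xi}-1+\eps\xi)\big].
\]
This is positive, because $\xi$ is not almost surely zero. By Taylor's
formula the right side equals $\eps^2\,\E[\xi^2e^{\theta\xi}]$ with a random
$\theta\in[p,1]$. If $p\ge1/2$, then $e^{\theta\xi}$ lies between
$e^{\xi/2}$ and $e^{\xi}$. Since $\xi^2e^{\xi/2}$ is bounded on
$\{\xi\le0\}$, we obtain
\begin{equation}\label{eq:delta}
c\,\eps^2\le\delta_p\le C\eps^2,\qquad 0<\eps\le\tfrac12 .
\end{equation}

We need two facts about the total mass. The first is well known (see
\cite{DL,BK}), and the second could be deduced from the tail estimate of
\cite{Bu} under the assumptions made there. Both have short direct proofs.

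\begin{lemma}\label{le:finite}
$\E Y^q<\infty$ for every $q\in(0,1)$.
\end{lemma}

\begin{proof}
Put $w_\sigma=\min(e^{X_\sigma},1)^q$. Since $\min(x,1)^q\ge x^q-x$ for
$x>0$,
\[
\sum_{\sigma\in\Sigma_k}\E w_\sigma\ge(1+\delta_q)^k-1 .
\]
Fix $k$ so that the right side is at least $4$. Then fix $K$ so that
$\Prob(Y\le K)^{2^k-1}\ge1/2$. For $T>0$ let $f(y)=\min(y,T)^q$. This
function is bounded and nondecreasing, and
$f(e^{X_\sigma}y)\ge w_\sigma f(y)$. The events
\[
E_\sigma=\big\{Y^{(\sigma)}>K,\ \ Y^{(\tau)}\le K\text{ for all }
\tau\in\Sigma_k\setminus\{\sigma\}\big\},\qquad\sigma\in\Sigma_k,
\]
are disjoint, and
$Y\eqlaw\sum_{\sigma\in\Sigma_k}e^{X_\sigma}Y^{(\sigma)}$. By independence,
\[
\E f(Y)\ge\sum_{\sigma\in\Sigma_k}
\E\big[w_\sigma f(Y^{(\sigma)})\ind_{E_\sigma}\big]
\ge2\,\E\big[f(Y)\ind_{\{Y>K\}}\big]\ge2\,\E f(Y)-2K^q .
\]
Thus $\E f(Y)\le2K^q$, and we let $T\to\infty$.
\end{proof}

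\begin{lemma}\label{le:pole}
For $0<\eps\le1/2$ we have $c/\eps\le\E Y^{1-\eps}\le C/\eps$.
\end{lemma}

\begin{proof}
Write $Y=A+B$, where $A=\mu(I_0)$ and $B=\mu(I_1)$ are the masses of the two
halves of $[0,1]$. They are independent, and each has the law of $e^\xi Y$
with independent factors. Hence $2\,\E A^p=(1+\delta_p)\E Y^p$. By symmetry,
$\E Y^p=2\,\E[AY^{-\eps}]$. These numbers are finite by
Lemma~\ref{le:finite}, and subtraction gives
\begin{equation}\label{eq:defect}
\delta_p\,\E Y^p=2\,\E\Big[A^p\big(1-(1+B/A)^{-\eps}\big)\Big].
\end{equation}
As $1-(1+x)^{-\eps}\le\eps\log(1+x)\le\eps\sqrt x$ for $x\ge0$, the right
side is at most
\[
2\eps\,\E A^{1/2-\eps}\,\E B^{1/2}\le2\eps\,\big(1+\E A^{1/2}\big)^2=C\eps .
\]
As $1-2^{-\eps}\ge\eps/2$, it is at least
$\eps\,\E[\min(A,1)\ind_{\{B\ge A\}}]=c\,\eps$. Now divide by $\delta_p$ and
use \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:main}}]
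For $n\ge0$ let
\[
A_n=\max_{\sigma\in\Sigma_n}\mu(I_{0\sigma}),\qquad
B_n=\max_{\sigma\in\Sigma_n}\mu(I_{1\sigma}),\qquad
R_n=\min(A_n,B_n),
\]
so that $M_{n+1}=\max(A_n,B_n)$. These sequences are nonincreasing in $n$,
and $R_n\le M_n\le M_0=Y$. By \eqref{eq:scaling}, $A_n$ and $B_n$ are
independent, and each has the law of $e^\xi M_n$ with independent factors.
Taking expectations in $R_n^p+M_{n+1}^p=A_n^p+B_n^p$ we get
\begin{equation}\label{eq:key}
\E R_n^p=\delta_p\,\E M_n^p+\big(\E M_n^p-\E M_{n+1}^p\big).
\end{equation}
The bracket is nonnegative, so
\begin{equation}\label{eq:minmax}
\delta_p\,\E M_n^p\le\E R_n^p .
\end{equation}
The brackets also telescope, and $0\le M_j\le Y$, so
\begin{equation}\label{eq:sum}
\E Y^p-\E M_n^p\ \le\ \sum_{j=0}^{n-1}\E R_j^p\ \le\ (1+n\delta_p)\,\E Y^p .
\end{equation}
The two halves of \eqref{eq:sum} will give the two halves of the theorem.

\smallskip
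\emph{The upper bound.} Take $\eps=1/(2\sqrt n)$. By the monotonicity of
$R_j$, \eqref{eq:sum}, \eqref{eq:delta} and Lemma~\ref{le:pole},
\[
n\,\E R_n^p\le(1+n\delta_p)\,\E Y^p\le C\sqrt n .
\]
We may assume $C\ge1$. Fix $q\in(0,1)$ and let $n$ be so large that
$p\ge q$. Inequality \eqref{eq:minmax} with exponent $q$ and Jensen's
inequality give
\[
\delta_q\,\E M_n^q\le\E R_n^q\le\big(Cn^{-1/2}\big)^{q/p}\le Cn^{-q/2}.
\]
The finitely many remaining $n$ are covered by $M_n\le Y$. This proves
\eqref{eq:upper}.

\smallskip
\emph{A lower bound with positive probability.} Since $R_j^2\le A_jB_j$,
independence and \eqref{eq:upper} yield
\begin{equation}\label{eq:threehalves}
\E R_j^{3/2}\le\big(\E e^{3\xi/4}\;\E M_j^{3/4}\big)^2\le C(j+1)^{-3/4},
\qquad j\ge0 .
\end{equation}
Now take $\eps=\eta/\sqrt n$, where $\eta\in(0,1/2]$ will be chosen shortly.
Note that $n^{\eps}\le e^{1/e}<2$. For $j<n$, Jensen's inequality and
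\eqref{eq:threehalves} give
\[
\E R_j^p\le C(j+1)^{-p/2}\le 2C(j+1)^{-1/2}.
\]
Combining this with Lemma~\ref{le:pole}, \eqref{eq:sum}, \eqref{eq:minmax}
and \eqref{eq:delta}, we find
\[
\frac{c\sqrt n}{\eta}\le\E Y^p
\le\sum_{j=0}^{n-1}\E R_j^p+\frac{\E R_n^p}{\delta_p}
\le C\sqrt n+\frac{Cn}{\eta^2}\,\E R_n^p ,
\]
where $c$ and $C$ do not depend on $n$ or $\eta$. Fix $\eta$ so small that
$c/\eta\ge C+1$. Then $\E R_n^p\ge(\eta^2/C)\,n^{-1/2}$, and therefore
$U_n=\sqrt n\,R_n$ satisfies $\E U_n^p\ge\eta^2/(2C)$. Since
$\E U_n\ge(\E U_n^p)^{1/p}$ and $1/p\in(1,2]$, there is $a>0$ with
$\E U_n\ge2a$ for all $n\ge1$. By H\"older's inequality and
\eqref{eq:threehalves},
\[
2a\le\E U_n\le a+\big(\E U_n^{3/2}\big)^{2/3}\,\Prob(U_n>a)^{1/3}
\le a+C\,\Prob(U_n>a)^{1/3}.
\]
As $M_n\ge R_n$, we conclude that
\begin{equation}\label{eq:positive}
\inf_{n\ge1}\Prob\big(\sqrt n\,M_n>a\big)>0 .
\end{equation}

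\smallskip
\emph{Conclusion.} Let $F(t)=\limsup_n\Prob(\sqrt n\,M_n\le t)$ and
$\ell=\lim_{t\downarrow0}F(t)$. By \eqref{eq:positive}, $\ell<1$. Since
$M_{n+1}$ is the maximum of two independent copies of $e^\xi M_n$,
\[
\Prob\big(\sqrt{n+1}\,M_{n+1}\le t^2\big)
\le\Big(\Prob(e^\xi\le t)+\Prob\big(\sqrt n\,M_n\le t\big)\Big)^2 .
\]
Letting $n\to\infty$ and then $t\downarrow0$ gives $\ell\le\ell^2$. Hence
$\ell=0$, which is \eqref{eq:lower}.

Finally, write $n^\gamma M_n=n^{\gamma-1/2}\cdot\sqrt n\,M_n$. For
$\gamma<1/2$ this tends to $0$ in probability, by \eqref{eq:upper} and
Markov's inequality. For $\gamma>1/2$ it tends to $\infty$ in probability,
by \eqref{eq:lower}.
\end{proof}

Corollary~\ref{co:atoms} by itself needs even less. Let $M_\infty$ and
$R_\infty$ be the decreasing limits of $M_n$ and $R_n$. Letting $n\to\infty$
in \eqref{eq:key} and using the upper bound for \eqref{eq:defect}, we get
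\[
\E R_\infty^p=\delta_p\,\E M_\infty^p\le\delta_p\,\E Y^p\le C\eps,
\qquad 0<\eps\le\tfrac12 .
\]
Letting $\eps\downarrow0$ shows that $R_\infty=0$ almost surely. The
equality then gives $M_\infty=0$ almost surely. This argument does not use
the condition $\E\,\xi^2e^\xi<\infty$.

\section{Proof of Theorem \ref{th:modulus}}\label{se:modulus}

As in \cite{BKNSW}, we control a sparse sequence of levels and interpolate
by monotonicity.

\begin{proof}[Proof of Theorem {\rm\ref{th:modulus}}]
Choose $q\in(1/\kappa,1)$. By \eqref{eq:upper},
\[
\E\sum_{k\ge1}\big(2^{k/2}k^{-\kappa}M_{2^k}\big)^q
\le C_q\sum_{k\ge1}k^{-\kappa q}<\infty .
\]
Hence $Z=\sup_{k\ge1}2^{k/2}k^{-\kappa}M_{2^k}$ is almost surely finite. If
$|I|\le1/4$, take $k\ge1$ with $2^{-2^{k+1}}<|I|\le2^{-2^k}$. Then $I$ meets
at most two dyadic intervals of level $2^k$, so
\[
\mu(I)\le2M_{2^k}\le2Z\,2^{-k/2}k^{\kappa}.
\]
Since $2^{k-1}\le L(I)\le2^{k+1}$, this is a bound of the form
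\eqref{eq:modulus}. For $|I|>1/4$ it suffices to use $\mu(I)\le Y$. Because
$L(I)\ge\log2$, the assertion for $\gamma<1/2$ follows from
\eqref{eq:modulus}.

Let $\gamma>1/2$. We have $L(I_\sigma)\ge n\log2$ for $\sigma\in\Sigma_n$,
and so
\[
\sup_I\mu(I)L(I)^\gamma\ge(\log2)^\gamma\,n^\gamma M_n
\qquad\text{for every } n .
\]
The right side tends to infinity in probability by Theorem~\ref{th:main}.
Thus the left side is almost surely infinite.
\end{proof}

\end{document}
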